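\documentclass{article}
\usepackage{amsmath}
\newcommand{\sump}{\mathop{{\sum}'}}

\begin{document}
\parskip=10pt

\begin{center}
{\LARGE The correlation length of the diluted Heisenberg antiferromagnet
with arbitrary spin $S$}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hasenfratz's prediction for the correlation length $\xi(T)$ of the square
lattice Heisenberg antiferromagnet requires a perfect lattice. We extend it,
including its absolute normalization, to any concentration of vacancies below
the percolation threshold. For large $S$ we obtain the cut-off correction at
all temperatures $T\ll\rho_s$, where $\rho_s$ is the spin stiffness. At low
temperatures, and for any $S$, the random Berry phases change the asymptotic
law. The prefactor of $\exp(2\pi\rho_s/T)$ does not tend to a constant, but
vanishes as $(e/8)[2\pi\Delta\ln(1/T)]^{-1/2}$, where $\Delta$ is the variance
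of the sublattice imbalance per unit area. We calculate the corrections to this
law and, for weak dilution and large $S$, the constants which enter it.
\end{abstract}

Quasi-2D antiferromagnets like ${\rm La_2CuO_4}$ ($S=1/2$) and
${\rm Rb_2MnF_4}$ ($S=5/2$) can be diluted by non-magnetic ions all the way to
the percolation threshold \cite{VAJK,BIRG}. The simplest model of these
compounds is\footnote{We set $\hbar$, $k_{\rm B}$ and the lattice unit to 1.}
\begin{equation}
\label{heis}
H=J\sum_{\langle ij\rangle}p_ip_j\,{\bf S}_i{\bf S}_j\,,\qquad
{\bf S}_i^2=S(S+1)\,,
\end{equation}
where the independent variables $p_i$ are 0 with probability $x$ and 1
otherwise. For $x<x_c\approx0.407$ the square lattice contains an infinite
cluster, which Monte Carlo (MC) studies find to be N\'eel ordered at $T=0$
\cite{MC}. The finite clusters decouple and will be dropped.

For $x=0$, Chakravarty, Halperin and Nelson \cite{CHN} found the exponential
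growth of the correlation length. Hasenfratz and Niedermayer \cite{HN} fixed its
normalization with the exact mass gap of the 2D $O(3)$ $\sigma$-model
\cite{EXACT}. Hasenfratz \cite{H} then added the cut-off effects in a spin-wave
expansion (SWE) and arrived at
\begin{equation}
\label{clean}
\xi=\frac e8\,\frac{c}{2\pi\rho_s}\exp\Big(\frac{2\pi\rho_s}{T}\Big)
\Big(1-\frac{T}{4\pi\rho_s}\Big)\exp(-C(\gamma))\,,\qquad
\gamma=\frac{2JS}{T}\,.
\end{equation}
Here $c$ is the spin-wave velocity and $C(\infty)=0$. This prediction has been
confirmed by MC \cite{BCK} and joined to the semiclassical theory \cite{BCVV}.

For $x>0$ we know of no comparable result. The data are analyzed with the
low temperature form of eq.~(\ref{clean}), or a heuristic modification of it,
using fitted parameters $\rho_s(x)$ and $c(x)$ \cite{VAJK}. The velocity $c(x)$
does not exist, however: already in first order in $x$ it contains an infrared
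logarithm \cite{HK,CCC}, and two dimensions are marginal for this kind of
disorder \cite{HK,GC}. Chernyshev, Chen and Castro Neto \cite{CCC} summed the
scattering on single vacancies and computed $\xi$ numerically in modified
spin-wave theory. That approximation misses the prefactor of eq.~(\ref{clean})
even at $x=0$.

In this paper we determine the prefactor for $0\le x<x_c$. For large $S$,
$T\ll\rho_s$ and any $\gamma$ we find
\begin{equation}
\label{xiswe}
\xi=\frac e8\,\frac{c_0}{2\pi\rho_s}\exp\Big(\frac{2\pi\rho_s}{T}\Big)
\exp(-C(\gamma,x))\,\big(1+O(1/S)+O(T/\rho_s)\big)\,.
\end{equation}
Here $c_0=2\sqrt2JS$, and $\rho_s$ is the $T=0$ stiffness of the diluted
magnet. The function $C(\gamma,x)$ is given by eq.~(\ref{C}) below, and
$C(\gamma,0)$ is the function of ref.~\cite{H}.

For $x>0$ the correction does not disappear at low temperatures. It diverges,
and the asymptotic law changes. For {\it any} $S$ we obtain
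\begin{equation}
\label{xilow}
\xi=\frac e8\,\frac{\exp(2\pi\rho_s/T)}{\sqrt{\pi\Delta\,w}}
\Big(1+\frac{k_2}{w^2}-\frac{k_3}{w^3}-\frac{T}{4\pi\rho_s}+\dots\Big)\,,
\qquad w\,e^w=\frac{T_0^2}{T^2}\,,
\end{equation}
with $k_2=1.6867$ and $k_3=8.428$. The dots stand for terms of order $w^{-4}$,
$T/(\rho_sw)$ and $T^2$. The scale $T_0$ is a low-energy constant which takes
the place of $c$. The constant $\Delta$ is geometrical:
\begin{equation}
\label{Delta}
\Delta=\lim_{V\to\infty}\frac{S^2}{V}\,\overline{(N_A-N_B)^2}
=S^2\big[x(1-x)+O(x^4)\big]\,.
\end{equation}
Here $N_A$ and $N_B$ count the sites of the percolating cluster on the two
sublattices of a torus of area $V$, and the bar is the disorder average. We
shall see that $\Delta>0$ for all $0<x<x_c$. Since $w\simeq2\ln(T_0/T)$, the
leading prefactor as $T\to0$ depends on $\Delta$ alone. For $\Delta\to0$ at
fixed $T$, on the other hand, $\pi\Delta w\to(2\pi\rho_s/c)^2$ and the formula
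of ref.~\cite{HN} is recovered.

For weak dilution and large $S$ the constants can be calculated. To first order
in $x$,
\begin{equation}
\label{weak}
C(\gamma,x)-C(\gamma,0)\simeq
\begin{cases}
-5.5\,x\,, & \gamma\to0\,,\\[2pt]
x\big[\frac2\pi\ln8\gamma+\frac\pi2-1\big]\,, & \gamma\to\infty\,.
\end{cases}
\end{equation}
Thus vacancies raise the prefactor in the classical region and lower it in the
quantum region. Eq.~(\ref{xilow}) sums the powers of $x\ln\gamma$, with
\begin{equation}
\label{T0}
T_0=JS\sqrt{\frac{128\pi}{x}}\,
\exp\Big(\frac{\pi}{4x}-\frac{\pi(\pi+1)}{4}\Big)\,(1+O(x))\,.
\end{equation}

These results come from a perturbative matching calculation, which has the same
standing as those of refs.~\cite{HN,H} and is not a mathematical construction.
It assumes N\'eel order at $T=0$, the validity of the low-energy expansion, and
the reduction to the 2D $\sigma$-model with its known mass gap. We derive
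eq.~(\ref{xiswe}) first, then eq.~(\ref{xilow}), then eqs.~(\ref{weak}) and
(\ref{T0}). Some remarks follow at the end.

\noindent
{\it The diluted magnet and the classical} 2D $\sigma$-{\it model}:
At distances beyond the thermal length of the magnons only the static mode of
the staggered direction survives. It is described by the 2D $O(3)$
$\sigma$-model, now with a coupling $g$ which varies from place to place. The
variance of $1/g$, averaged over a region of linear size $R$, falls as $R^{-2}$,
while $g$ runs logarithmically. The randomness is therefore irrelevant
\cite{HARRIS}. It affects the exponentially large $\xi$ only through the value
of the effective coupling.

We fix this coupling by the method of refs.~\cite{HN,H}. The spins are twisted
about a fixed axis by the imaginary angle $ih$ per unit length in the
1-direction. The twist belongs to an exact symmetry, so $h$ is the same in the
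magnet and in the $\sigma$-model. Let $f=-V^{-1}\ln Z$. Suppose that the
one-loop result in the magnet is, for small $h$,
\begin{equation}
\label{fh}
f(h)-f(0)=-\frac{h^2}{2}\Big\{\frac{\rho_s}{T}
+\frac1{2\pi}\Big[\ln\frac hM-\frac12\Big]\Big\}
\end{equation}
with some momentum $M$. Then the renormalized coupling at this momentum is
$1/g(M)=\rho_s/T$, and the exact mass gap gives \cite{EXACT,HN,H}
\begin{equation}
\label{rule}
\xi=\frac e8\,\frac{T}{2\pi\rho_sM}\exp\Big(\frac{2\pi\rho_s}{T}\Big)
\big(1+O(T/\rho_s)\big)\,.
\end{equation}
In the pure magnet at low temperatures $M=T/c$, and the two-loop correction is
$-T/(4\pi\rho_s)$. Our task is to find $M$ without translation invariance.

\noindent
{\it Spin-wave expansion on an arbitrary network}:
This step works for any connected bipartite network with couplings $J_{ij}>0$
and spins $S_i$ which is homogeneous and isotropic on large scales. Let
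$\epsilon_i=\pm1$ label the sublattices, and define
\begin{equation}
\sigma_i=\epsilon_iS_i\,,\qquad K_{ij}=J_{ij}S_iS_j\,,\qquad
(L\psi)_i=\sum_jK_{ij}(\psi_i-\psi_j)\,.
\end{equation}
In the twisted classical ground state the staggered spins lie in the plane
normal to the twist axis. To first order in $h$, the angle across a bond is
$ihE_{ij}$ with $E_{ij}=X_i-X_j$. Here $LX=0$, and $X_i$ differs from the first
coordinate of site $i$ by a periodic function. In other words, $X$ is the
potential of the resistor network $K_{ij}$ in a unit electric field. The
classical stiffness is the conductivity
$\rho_0=V^{-1}\sum_{\langle ij\rangle}K_{ij}E_{ij}^2$.

Let $S_i\phi_i$ and $S_i\theta_i$ be the transverse components of the staggered
spin in and normal to the plane. The longitudinal component is
$S_i+\frac12-\frac12S_i(\theta_i^2+\phi_i^2)$. The terms of $H$ linear in the
fluctuations cancel, since the background is stationary. Through order $S$ a
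bond contributes
\begin{equation}
\label{bond}
\begin{split}
&-K_{ij}\Big(1+\frac1{2S_i}+\frac1{2S_j}\Big)\cosh(hE_{ij})\\
&\quad+\frac{K_{ij}}2\Big\{\cosh(hE_{ij})
\big[(\phi_i-\phi_j)^2+\theta_i^2+\theta_j^2\big]-2\theta_i\theta_j\Big\}\,.
\end{split}
\end{equation}
At $h=0$ the Euclidean action of $\psi=(\theta+i\phi)/\sqrt2$ is
$\int d\tau\,\psi^*(L+\sigma\partial_\tau)\psi$. The mode with frequency
$\omega_n=2\pi nT$ therefore contributes $T\,{\rm Re}\,G_{ij}(\omega_n)$ to both
$\langle\theta_i\theta_j\rangle$ and $\langle\phi_i\phi_j\rangle$, where
\begin{equation}
G(\omega)=(L+i\omega\sigma)^{-1}\,.
\end{equation}
For any propagator $G$ we introduce
\begin{equation}
\label{q}
\Gamma_{ij}[G]={\rm Re}\,(G_{ii}+G_{jj}-G_{ij})\,,\qquad
q[G]=\frac1V\sum_{\langle ij\rangle}K_{ij}E_{ij}^2\,\Gamma_{ij}[G]\,,
\end{equation}
and we write $q(\omega)=q[G(\omega)]$. First order perturbation theory in
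eq.~(\ref{bond}) shows that each $n\neq0$ adds $\frac12h^2q(\omega_n)$ to $f$.

For $n=0$ this expression is infrared divergent. The mass term
$\frac12h^2\sum_iv_i\theta_i^2$ must be kept in the propagator, where
$v_i=\frac12\sum_jK_{ij}E_{ij}^2$. Put $G^\mu=(L+\mu^2v)^{-1}$ and write
$2\Gamma_{ij}=(G_{ii}+G_{jj})+(G_{ii}+G_{jj}-2G_{ij})$. In $q[G^\mu]$ the first
bracket gives the derivative of $V^{-1}{\rm Tr}\ln(L+\mu^2v)$ with respect to
$\mu^2$. The second bracket is finite at $\mu=0$ and gives the contribution of
$\phi$. The static mode thus adds $\frac12\int_0^{h^2}d\mu^2\,q[G^\mu]$ to $f$,
up to terms smaller than $h^2$.

Since $V^{-1}\sum_iv_i=\rho_0$, the operator $L+\mu^2v$ acts on long waves as
$\rho_0(-\nabla^2+\mu^2)$. Hence
\begin{equation}
\label{ell}
q[G^\mu]\simeq-\frac1{2\pi}\ln(\mu\ell)\qquad(\mu\to0)\,,
\end{equation}
which defines a length $\ell$ of the resistor network. The static contribution
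is then $-\frac{h^2}{4\pi}[\ln(h\ell)-\frac12]$.

At $T=0$ the frequency sum becomes an integral, and the coefficient of $h^2$
gives the stiffness:
\begin{equation}
\label{rho}
\rho_s=\frac1V\sum_{\langle ij\rangle}K_{ij}E_{ij}^2
\Big(1+\frac1{2S_i}+\frac1{2S_j}\Big)
-\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,q(\omega)\,.
\end{equation}
Collecting the terms, we find eq.~(\ref{fh}) with
\begin{equation}
\label{M}
\ln M=-\ln\ell+2\pi\sump q\,,\qquad
\sump q\equiv\sum_{n\neq0}q(\omega_n)
-\int_{-\infty}^\infty\frac{d\omega}{2\pi T}\,q(\omega)\,.
\end{equation}
Eq.~(\ref{rule}) now yields eq.~(\ref{xiswe}), where
\begin{equation}
\label{C}
C(\gamma,x)=\ln\frac{c_0M}{T}=\ln\frac{c_0}{T\ell}+2\pi\sump q\,.
\end{equation}
As $\gamma\to0$ the primed sum vanishes and the prefactor becomes
$(e/8)\,\ell\,T/(2\pi\rho_s)$.

The pure lattice provides a check. With $K=JS^2$ one has
$KG^\mu_{00}\simeq\ln(32/\mu^2)/4\pi$ and $q[G^\mu]\simeq KG^\mu_{00}+\frac14$,
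so $\ell=e^{-\pi/2}/\sqrt{32}$. Furthermore,
\begin{equation}
q(\omega)=\frac14\int\frac{d^2k}{(2\pi)^2}\,\frac{2-\nu_k^2}{1+y^2-\nu_k^2}\,,
\qquad y=\frac{\omega}{4JS}\,,\quad\nu_k=\frac{\cos k_1+\cos k_2}{2}\,.
\end{equation}
Performing the sum, with $\eta_k=2\gamma(1-\nu_k^2)^{1/2}$, we get
\begin{equation}
C(\gamma,0)=\frac\pi2+\ln8\gamma+2\pi\gamma^2\int\frac{d^2k}{(2\pi)^2}\,
\frac{2-\nu_k^2}{\eta_k}\Big[\frac1{e^{\eta_k}-1}-\frac1{\eta_k}\Big]\,.
\end{equation}
This is the result of ref.~\cite{H}, after its integrand is symmetrized under
$k_1\leftrightarrow k_2$ and $k\to k+(\pi,\pi)$.

\noindent
{\it The effective theory with random Berry phases}:
At low temperatures we can give up the expansion in $1/S$. The action of the
staggered direction ${\bf n}$ is
\begin{equation}
\label{eff}
{\cal A}=\int_0^{1/T}d\tau\int d^2r\,\Big[\frac{\rho_s}2(\nabla{\bf n})^2
+\frac\chi2(\partial_\tau{\bf n})^2
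+i\sigma(r)\,{\bf A}({\bf n})\,\partial_\tau{\bf n}\Big]\,,
\end{equation}
where ${\bf A}$ is the potential of a unit monopole and $\sigma(r)$ is the
coarse-grained density of the $\sigma_i$. For a single impurity this Berry term
is familiar \cite{IMP}. Its coefficient is not renormalized. Indeed, a connected
bipartite cluster has ground state spin $|\sum_i\sigma_i|$ \cite{LM}, while
eq.~(\ref{eff}) assigns to it the spin $|\int\sigma|$. On long scales $\sigma$
is therefore a white noise of zero mean with
\begin{equation}
\overline{\sigma(r)\sigma(r')}=\Delta\,\delta(r-r')\,,
\end{equation}
and $\Delta$ is given exactly by the variance in eq.~(\ref{Delta}).

The expansion in eq.~(\ref{Delta}) holds because an occupied site lies in a
finite cluster with probability $O(x^4)$. To see that $\Delta>0$, consider the
sites with two even coordinates whose eight surrounding sites belong to the
infinite cluster. They have a density $n_*>0$ for $x<x_c$. Emptying one of them
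changes $N_A-N_B$ by one unit and disconnects nothing. With all other $p_i$
fixed, their occupations are independent. Hence $\Delta\ge S^2x(1-x)n_*$.

We count time and space derivatives as order $p$. The canonical magnon field has
dimension $1/2$ and a white noise has dimension 1, so the quadratic part of the
Berry term is marginal. Each further pair of magnon fields costs a factor
$p/\rho_s$. Four-derivative terms, the fourth cumulant of $\sigma$, and the
variances of the local $\rho_s$ and $\chi$ enter at relative order $p^2$.

Two kinds of terms could enter at order $p$: the third cumulant of $\sigma$, and
the correlation of $\sigma$ with the local $\rho_s$ or $\chi$. Both vanish,
because a translation by one site reverses $\sigma$ and preserves the ensemble.
Eq.~(\ref{eff}) is thus complete through relative order $T$. We expand in
$T/\rho_s$ and treat $\Delta$ to all orders.

In the twisted background the quadratic action is that of the untwisted one plus
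the mass term $\frac12\rho_sh^2\theta^2$. The steps leading to eq.~(\ref{M})
apply again. Now $\ell=1/\Lambda$, where $\Lambda$ is a momentum cut-off, and
\begin{equation}
\label{qeff}
q(\omega)=\overline{\big(-\nabla^2+m_0^2+i\omega\sigma/\rho_s\big)^{-1}(r,r)}\,,
\qquad m_0^2=\frac{\chi\omega^2}{\rho_s}\,.
\end{equation}

\noindent
{\it Averaging the magnon propagator}:
Write eq.~(\ref{qeff}) as a sum over closed Brownian paths $r(s)$. The Gaussian
average gives each path the positive weight
\begin{equation}
\exp\Big(-\frac\lambda2\int ds\,ds'\,\delta(r(s)-r(s'))\Big)\,,\qquad
\lambda=\frac{\Delta\omega^2}{\rho_s^2}\,.
\end{equation}
This is Edwards' model of a self-repelling polymer \cite{EDW}. In two dimensions
its only divergence is the tadpole, which is absorbed in a mass $m$ defined by
\begin{equation}
\label{gap}
m^2=m_0^2+\frac{\lambda}{4\pi}\ln\frac{\Lambda^2}{m^2}\,.
\end{equation}
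In terms of $w=4\pi m^2/\lambda$ this equation reads
\begin{equation}
\label{w}
w\,e^w=\frac{T_0^2}{\omega^2}\,,\qquad
T_0^2=\frac{4\pi\rho_s^2\Lambda^2}{\Delta}
\exp\Big(\frac{4\pi\rho_s\chi}{\Delta}\Big)\,.
\end{equation}
The bare parameters $\chi$ and $\Lambda$ survive only in $T_0$. The
dimensionless coupling is $1/w$, and it {\it decreases} as $\omega\to0$.

No approximation has been made in eq.~(\ref{gap}), and the remainder can be
written exactly. For a closed path of duration $s$, the mean of
$\frac12\int\!\!\int\delta$ is $(s/4\pi)\ln(s/s_0)$. Here $s_0$ is a short time
cut-off, related to $\Lambda$ by $\Lambda^2s_0=e^{-\gamma_E}$, and $\gamma_E$ is
Euler's constant. The fluctuation about the mean is $sY$, where the distribution
of $Y$ does not depend on $s$. Varadhan \cite{VAR} showed that $Y$ exists
without cut-off and that $\langle e^{-\kappa Y}\rangle$ is finite for all
$\kappa\ge0$. Putting $z=m^2s$, we obtain
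\begin{equation}
\label{poly}
4\pi q=\ln\frac{\Lambda^2}{m^2}+\int_0^\infty\frac{dz}{z}\,e^{-z}
\Big[\big\langle e^{-(z/w)(4\pi Y+\ln z+\gamma_E)}\big\rangle-1\Big]\,.
\end{equation}

Long paths do not spoil the expansion in $1/w$. Cut a path with
$\kappa=z/w=\lambda s/4\pi>1$ into about $\kappa$ pieces of equal duration.
Dropping the repulsion between different pieces can only increase the weight.
The counterterm is linear in $s$, so each renormalized piece contributes a
bounded factor. Therefore
$\kappa^{-\kappa}\langle e^{-4\pi\kappa Y}\rangle\le b_1e^{b_2\kappa}$ with two
constants $b_1,b_2$. It follows that the region $z>w$ contributes $O(e^{-w/2})$
to eq.~(\ref{poly}) for large $w$. In the region $z<w$ we may use Taylor's
formula. The series in $1/w$ is thus a true asymptotic expansion. Its first term
vanishes, since $\langle Y\rangle=0$ and
$\int_0^\infty dz\,e^{-z}(\ln z+\gamma_E)=0$.

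The next two terms are most easily found from diagrams. The function $q$ is the
derivative with respect to $m_0^2$ of the averaged ${\rm Tr}\ln$ per unit area.
The self-consistent tadpole part gives the logarithm in eq.~(\ref{poly}). In the
remaining ring diagrams, contractions of adjacent insertions of $\sigma$ are
cancelled by the counterterm. One pairing of four insertions is left, and four
equivalent pairings of six. They contribute
\begin{equation}
\label{diag}
-\frac{\lambda^2}{4}\int d^2r\,G_m^4
+\frac{4\lambda^3}{6}\int\frac{d^2k}{(2\pi)^2}\,B^3
=-\frac{7\zeta(3)\lambda^2}{256\pi^3m^2}
+\frac{\zeta(3)\lambda^3}{128\pi^4m^4}\,.
\end{equation}
Here $G_m=K_0(mr)/2\pi$, and $B=t/(4\pi m^2\sinh t)$ is the Fourier transform of
$G_m^2$ at $|k|=2m\sinh(t/2)$. We used\footnote{The same two integrals occur in
the vacuum energy of 2D $\phi^4$ theory \cite{SSV}.}
$\int_0^\infty dt\,tK_0^4(t)=\frac78\zeta(3)$ and
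$\int_0^\infty dt\,t^3/\sinh^2t=\frac32\zeta(3)$. Eq.~(\ref{gap}) gives
$dm^2/dm_0^2=w/(1+w)$, and so
\begin{equation}
\label{P}
P(\omega)\equiv\ln\Lambda-2\pi q(\omega)
=\ln m-\frac{7\zeta(3)}{8w^2}+\frac{23\zeta(3)}{8w^3}+O(w^{-4})\,.
\end{equation}

\noindent
{\it The sum over frequencies}:
By the Euler--Maclaurin formula, the difference between sum and integral in
eq.~(\ref{M}) comes from $|\omega|\sim T$. Other frequencies are suppressed by
powers of $\omega/T$ or $T/\omega$. Since $P$ varies slowly with
$\ln|\omega|$, we may expand it around $|\omega|=T$. The terms of this expansion
are generated by
\begin{equation}
\label{zeta}
-\sump|\omega|^s=-2\zeta(-s)(2\pi T)^s=T^s\,(1+z_2s^2+z_3s^3+\dots)\,.
\end{equation}
There is no term linear in $s$ in the bracket. With the Stieltjes constants
$\gamma_1,\gamma_2$, the coefficients are
\begin{equation}
\begin{split}
z_2&=\frac{\pi^2}{24}-\gamma_1-\frac{\gamma_E^2}2=0.31746\,,\\
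z_3&=\frac{\gamma_2}2+\gamma_E\gamma_1+\frac{\gamma_E^3-\zeta(3)}3=-0.38346\,.
\end{split}
\end{equation}
In particular $\sump1=-1$, so that $\Lambda$ cancels in eq.~(\ref{M}). Writing
$\partial=d/d\ln\omega$, we get
\begin{equation}
\ln M=-\sump P=(1+z_2\partial^2+z_3\partial^3+\dots)\,P\,\big|_{\omega=T}\,.
\end{equation}
Eq.~(\ref{w}) implies $\partial w=-2w/(1+w)$ and $\partial\ln m=w/(1+w)$. Up to
$O(w^{-4})$ we then have $\partial^2P=-2/w^2+6/w^3$ and $\partial^3P=-8/w^3$.
Consequently
\begin{equation}
\label{Mlow}
M=\frac{T}{\rho_s}\sqrt{\frac{\Delta w}{4\pi}}\,
\Big(1-\frac{k_2}{w^2}+\frac{k_3}{w^3}+O(w^{-4})\Big)\,,
\end{equation}
where $w$ is taken at $\omega=T$ and
\begin{equation}
k_2=\frac78\zeta(3)+2z_2\,,\qquad k_3=\frac{23}8\zeta(3)+6z_2-8z_3\,.
\end{equation}

Inserting this in eq.~(\ref{rule}) gives eq.~(\ref{xilow}), except for the term
of order $T/\rho_s$. No new coupling enters at that order, so by dimensional
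analysis its coefficient depends on $w$ only. In the expansion around the
massive propagator each disorder line brings a factor $1/w$. The graphs without
such lines are those of ref.~\cite{HN}, and they give $-T/(4\pi\rho_s)$
independently of the velocity. This completes eq.~(\ref{xilow}).

\noindent
{\it Weak dilution}:
We return to the SWE and evaluate eq.~(\ref{C}) to first order in $x$. This
needs the propagator in the presence of one vacancy, a problem solved long ago
\cite{HK,CCC}. We use units with $K=1$, so that $\omega\sigma_i=4y\epsilon_i$.
From now on $G$ refers to the pure lattice.

A vacancy at the origin removes the term $i\omega\sigma_0$ and four bonds. The
quadratic form of these bonds is
$4(\psi_0-\bar\psi)^2+\sum_a(u_a\psi)^2$, where $\bar\psi$ is the mean over the
four neighbors. The index $a$ runs over two $p$-waves and one $d$-wave:
\begin{equation}
u_{p}=\frac{\delta_{\hat1}-\delta_{-\hat1}}{\sqrt2}\,,\quad
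u_{p'}=\frac{\delta_{\hat2}-\delta_{-\hat2}}{\sqrt2}\,,\quad
u_d=\frac{\delta_{\hat1}+\delta_{-\hat1}-\delta_{\hat2}-\delta_{-\hat2}}2\,.
\end{equation}
The first term of the form need not be removed, since it drops out when
$\psi_0$ is integrated over. The channels do not mix, and for $i,j\ne0$ the
propagator changes by
\begin{equation}
\label{dG}
\delta G_{ij}=\frac{i\omega\sigma_0\,G_{i0}G_{0j}}{1-i\omega\sigma_0G_{00}}
+\sum_a\frac{(Gu_a)_i(Gu_a)_j}{1-u_aGu_a}\,.
\end{equation}
At $\omega=0$ the differences $D(r)=G_{00}-G_{0r}$ are known exactly
\cite{CSERTI}. They give $u_pGu_p=1-2/\pi$ and $u_dGu_d=4/\pi-1$. The potential
is
\begin{equation}
\label{X}
X=r_1+\frac\pi2\,[D(r+\hat1)-D(r-\hat1)]\,.
\end{equation}
One vacancy lowers $\sum E_{ij}^2$ by $\pi$, which is the known result
$\rho_0=1-\pi x$ \cite{WL}. At any frequency we therefore have
\begin{equation}
\label{q1}
q(\omega)=(1-\pi x)\,q[G]
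+x\sum_{\langle ij\rangle}E_{ij}^2\,\Gamma_{ij}[\delta G]+O(x^2)\,,
\end{equation}
with $E_{ij}=0$ on the four missing bonds.

The same formula holds for $q[G^\mu]$ with one change. The first term of
eq.~(\ref{dG}) is replaced by the effect of the perturbation $\mu^2\delta v$ of
the mass term. For $\mu\to0$ this can be treated in first order. Since
$\sum_i\delta v_i=-\pi$ and $\sum_i(G^\mu_{i0})^2\simeq1/(4\pi\mu^2)$, it
contributes $x/4$.

Consider first the classical limit, where only $\ell$ is needed. By symmetry we
may replace $E_{ij}^2$ by its average $W_{ij}$ over the two directions of the
twist. Far from the vacancy $W_{ij}\to\frac12$. We split
$W_{ij}=\frac12+(W_{ij}-\frac12)$ and let $\delta G$ denote the $p$- and
$d$-wave terms. The constant part can be summed in closed form:
\begin{equation}
\begin{split}
\frac12\sum_{\langle ij\rangle}\Gamma_{ij}[\delta G]
&=\sum_i\delta G_{ii}+\frac14\sum_a\frac{u_aGu_a}{1-u_aGu_a}\\
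&=\pi\Big(G_{00}-\frac14\Big)+\frac18
+\frac14\Big(\pi-2+\frac{4-\pi}{2\pi-4}\Big)\,.
\end{split}
\end{equation}
Here we used $\sum_i(Gu_p)_i^2=G_{00}-\frac14$ and
$\sum_i(Gu_d)_i^2=\frac14(1-2/\pi)$. Both follow from integrating
$\partial_{k_1}[\sin k_1\,G^\mu(k)]$ over the Brillouin zone.

The divergent term $\pi G_{00}$ cancels against the first term of
eq.~(\ref{q1}), as eq.~(\ref{ell}) requires. What remains is
\begin{equation}
\ln\frac{\ell(x)}{\ell(0)}=2\pi x\,
\Big[\frac\pi4+\frac18-\frac{4-\pi}{8\pi-16}-\Xi\Big]\,,\qquad
\Xi=\sum_{\langle ij\rangle}\Big(W_{ij}-\frac12\Big)\Gamma_{ij}[\delta G]\,.
\end{equation}
The terms of $\Xi$ fall off at least as $r^{-4}$. The leading ones follow from
the exact values of $D(r)$ and are listed in Table~1. They add up to
$\Xi\approx-0.056$. Hence $\ln[\ell(x)/\ell(0)]\approx5.5\,x$, which is the
first line of eq.~(\ref{weak}).

\begin{table}[htb]
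\begin{center}
\begin{tabular}{||l|c|r||l|c|r||}\hline
bond & number & sum & bond & number & sum\\ \hline
(0,0)--(1,0) & 4 & $-0.2588$ & (2,0)--(3,0) & 4 & $-0.0087$\\
(1,0)--(2,0) & 4 & $-0.0962$ & (2,1)--(2,2) & 8 & $0.0027$\\
(1,0)--(1,1) & 8 & $0.2883$ & (2,1)--(3,1) & 8 & $-0.0038$\\
(1,1)--(2,1) & 8 & $-0.0031$ & (3,0)--(3,1) & 8 & $0.0042$\\
(2,0)--(2,1) & 8 & $0.0211$ & (3,0)--(4,0) & 4 & $-0.0016$\\ \hline
\end{tabular}
\end{center}
\caption{Contributions to $\Xi$ from the classes of equivalent bonds closest to
the vacancy.}
\end{table}

For large $\gamma$ we need $q(\omega)$ at small $y>0$. On the pure lattice the
dynamic and the static problems are related exactly by
\begin{equation}
L+4iy\epsilon=U(L+\mu^2)U\,,\qquad U=e^{i\epsilon\vartheta/2}\,,
\end{equation}
where $\tan\vartheta=y$ and $\mu^2=4(\sqrt{1+y^2}-1)\simeq\omega^2/c_0^2$. The
$p$- and $d$-wave terms of the two problems differ by a relative amount $O(y)$,
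and their sums over bonds grow only logarithmically. They cancel in
$q(\omega)-q[G^\mu]$ as $y\to0$.

The first term of eq.~(\ref{dG}) is spread over distances of order $1/\mu$,
where the weights $E_{ij}^2$ have their unperturbed values. Its contribution to
the sum in eq.~(\ref{q1}) is
\begin{equation}
{\rm Re}\,\frac{4iy\epsilon_0\,e^{-i\epsilon_0\vartheta}}
{1-4iy\epsilon_0G_{00}}\;\sum_i(G^\mu_{i0})^2
\simeq\frac{4y^2(1-4G^\mu_{00})}{4\pi\mu^2}
\simeq\frac1{2\pi}\Big[1-\frac2\pi\ln\frac4y\Big]\,.
\end{equation}
Subtracting the static term $x/4$ and using eq.~(\ref{ell}), we find
\begin{equation}
-2\pi q(\omega)\simeq\ln\frac{\omega\ell}{c_0}
+x\Big[\frac2\pi\ln\frac4y+\frac\pi2-1\Big]\,.
\end{equation}
By eq.~(\ref{zeta}), the operation $-\sump$ simply evaluates such an expression
at $\omega=T$, that is, at $y=1/(2\gamma)$. Eq.~(\ref{C}) then gives the second
line of eq.~(\ref{weak}).

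This result tests the effective theory. Choose $\Lambda^2=32$, and insert
$\rho_s=JS^2(1-\pi x)$, $\Delta=S^2x(1-x)$ and $\chi=(1+\chi_1x)/8J$ in
eq.~(\ref{gap}). Since $w^{-2}=O(x^2)$, we obtain to first order
\begin{equation}
C=\ln\frac{c_0\,m(T)}{T}
=x\Big[\frac2\pi\ln8\gamma+\frac\pi2+\frac{\chi_1}2\Big]\,.
\end{equation}
The coefficient of the logarithm, which was not adjustable, agrees with the
lattice calculation. The constant fixes $\chi_1=-2$, and eq.~(\ref{w}) then
gives eq.~(\ref{T0}).

We end with a few remarks. Eq.~(\ref{gap}) says that the transverse
susceptibility grows as $(\Delta/2\pi\rho_s)\ln(1/\omega)$. Multiplied by the
angular average $2/3$, this is $(S^2/3\pi\rho_s)\ln(1/\omega)$ per vacancy. It
agrees with the logarithm found for a single impurity at arbitrary $S$
\cite{IMP}. A related logarithm is known in the harmonic density of states of
the 2D Mattis model, see ref.~\cite{GC}.

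In ref.~\cite{CCC} the spin-wave description is found to break down at
wavelengths of order $\exp(\pi/4x)$. Our first order logarithm is the same as
theirs. In the quantities which determine $\xi$, however, nothing singular
happens at that scale. The logarithm adds to $\chi$, so that the effective
velocity behaves as $c_0[1+(4x/\pi)\ln\gamma]^{-1/2}$ and the disorder becomes
weaker. Only imaginary frequencies were needed here, and we make no statement
about the localization of magnons.

The new law is caused by $\Delta$, not by disorder as such. If the couplings are
random but bounded away from zero, and all spins are equal, then $\Delta=0$.
Eq.~(\ref{C}) still applies in that case, but the prefactor tends to a constant.

Close to $x_c$, eq.~(\ref{xilow}) requires the thermal length $1/M$ to exceed
the percolation length. Rare groups of spins, attached to the cluster by long
thin links, lie outside the derivative expansion, and we have not analyzed them.
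We expect them to add non-universal powers of $T$. At strong dilution these
might compete with the term $T/4\pi\rho_s$, but not with the series in $1/w$.

Eq.~(\ref{xilow}) can be tested by MC even for $S=1/2$. The constant $\Delta$
follows from classical percolation and $\rho_s$ from the response to a twist.
The scale $T_0$ can be obtained from the spatial decay of the averaged
transverse correlator at $T=0$ and imaginary frequency $\omega$, whose rate is
$m(\omega)(1+O(w^{-2}))$. No free parameter is then left in $\xi(T)$.

\end{document}
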